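\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CM}{\mathbb C}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\SN}{\mathcal S}
\newcommand{\Am}{\mathcal A}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\VN}{V\~u Ng\d{o}c}

\title{Bohr--Sommerfeld conditions at a focus-focus singularity\\
for non-commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
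We determine, modulo $O(h^\infty)$, the eigenvalues near $0$ of an
$h$-pseudo-differential operator $P=P_1+iP_2$ on a surface whose
characteristic set is a Lagrangian torus pinched at a \emph{focus-focus}
point. \VN{} solved this problem for commuting self-adjoint $P_1,P_2$. We
assume no commutation, no analyticity and no non-resonance condition.

Singular Bohr--Sommerfeld conditions hold in every disc of radius $O(h)$, even
without classical integrability. They hold in a fixed disc if and only if the
principal symbols Poisson commute near the pinched torus.

The conditions contain new terms, with non-integer powers of $h$. We compute
the first of them. For a tilted Champagne bottle it moves the eigenvalues by
an amount of order $h^{1+1/\sqrt2}/|\log h|$.
\end{abstract}

\section{Introduction}

Let $P_1(h),P_2(h)$ be commuting self-adjoint pseudo-differential operators on
a surface, and suppose that their principal symbols vanish together on a torus
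pinched at a focus-focus point. Building on the one-dimensional theory of
Colin de Verdi\`ere and Parisse (see \cite{CP}), \VN{} \cite{V1} described the
joint spectrum in a fixed neighborhood of $0$ by two quantization conditions.
The first says that an angular momentum is an integer. The second involves an
action, $\log h$ and the argument of a Gamma function. All their other
ingredients have expansions in integer powers of $h$. Transversally hyperbolic
fibers were later treated in \cite{CV}, and inverse problems at focus-focus
values in \cite{PV,LV}. In all these works the operators commute.

Commutation is a fragile hypothesis: a typical change of the sub-principal
symbol of $P_1$ destroys it. However, the joint spectrum is also the spectrum
of the single operator $P=P_1+iP_2$, and this makes sense for any pair. Melin
and Sj\"ostrand \cite{MS} discovered that such non-normal operators obey
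Bohr--Sommerfeld rules near a \emph{regular} torus, in the analytic category
and without integrability. The reason is that the transport equation is a
Cauchy--Riemann equation, which has no small divisors. Hitrik and Sj\"ostrand
\cite{HS3} dealt with a hyperbolic singularity for perturbations of a periodic
flow, and Phan \cite{Ph} detected monodromy in non-self-adjoint spectra by
working at regular values. To our knowledge, the eigenvalues of a non-normal
operator have not been described at a focus-focus value.

Our main result (theorem \ref{theo:main}) gives this description to all
orders. The lower order symbols of $P$ are arbitrary, and the zero set of the
principal symbol $p=p_1+ip_2$ is only assumed to be a Lagrangian pinched torus.
The eigenvalues are simple, carry two quantum numbers $(n,k)$, and are
obtained from a complex equation
\[
\Phi(\sigma,n)+I+A=2\pi k .
\]
Here $\Phi$ is the singular phase of \cite{V1}, $I$ is a regularized
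sub-principal integral, and $A$ is a small correction built from explicit
quotients of Gamma functions. The rule holds for $|E|=O(h)$ in general, and
for $E$ in a fixed disc if $\{p_1,p_2\}=0$ near the pinched torus. The last
hypothesis is necessary for a fixed disc (proposition \ref{prop:window}).

The correction $A$ has no expansion in integer powers of $h$. The Hessian of
$p$ determines a complex number $\tau$ with $\re\tau>0$, and $A$ involves the
powers $h^{i+j\tau}$. They arise because the transport equation is solved by
holomorphic functions on the punctured fiber, and one that vanishes to order
$j$ at the pinch crosses it with a coefficient of size $h^{j\tau}$. For
$\re\tau<1$ and $\{p_1,p_2\}=0$ we compute the first such term (proposition
\ref{prop:first}).

We take from \cite{V1} the treatment of the pinch by homogeneous
distributions, and from \cite{MS} the use of the complex structure defined by
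the Hamiltonian vector field. The new steps are the construction of solutions
in which all angular momenta are coupled, and an a priori estimate that
replaces the spectral theorem.

Section \ref{sec:geometry} contains the hypotheses and the geometry, and
section \ref{sec:micro} the microlocal tools. Regular tori close to the
singular one are treated in section \ref{sec:regular}. The main theorem is
stated and proved in section \ref{sec:ff}. Section \ref{sec:spectrum}
discusses its sharpness and the example of the Champagne bottle.

\section{Pinched tori}\label{sec:geometry}

\subsection{Hypotheses}

Let $X$ be $\R^2$ or a closed surface, and let $\alpha_0$ be the Liouville
form of $T^*X$. Let $P$ be a classical $h$-pseudo-differential operator on
half-densities, with principal symbol $p=p_1+ip_2$ and complex sub-principal
symbol $r$. The full symbol belongs to $S(\mathsf m)$ for an order function
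$\mathsf m\ge1$. On a closed surface this means the Kohn--Nirenberg class with
$\mathsf m=\langle\xi\rangle^d$, $d\geq0$. We refer to \cite{Z} for the
calculus, and write $D=-i\partial$.

We assume that $|p|\ge\mathsf m/C$ outside a compact set. For small $E$ and
$h$, the operator $P-E$ is then Fredholm on its natural Sobolev domain. If
$\chi\in C_0^\infty$ equals $1$ near $p^{-1}(0)$, then for small $E$
\begin{equation}\label{eq:elliptic}
\|(1-\Op\chi)u\|\le C\|(P-E)u\|+O(h^\infty)\|u\|.
\end{equation}
Our standing hypothesis is the following.

\begin{itemize}
\item[(H)] \emph{$\Lambda=p^{-1}(0)$ is the image of a Lagrangian immersion of
the sphere whose only multiple point is a transversal double point $m$. The
forms $dp_1,dp_2$ are independent on $\Lambda\setminus\{m\}$. At $m$ the
Hessians of $p_1,p_2$ span, in some linear symplectic coordinates, the same
space as}
\[
q_1=x_1\xi_1+x_2\xi_2,\qquad q_2=x_1\xi_2-x_2\xi_1 .
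\]
\end{itemize}

We treat two cases side by side. In the \emph{general case} nothing more is
assumed. In the \emph{integrable case} we assume also that $\{p_1,p_2\}=0$
near $\Lambda$. In neither case is anything required of the lower order
symbols.

\subsection{The critical point}

The quadratic part of $p$ is $a_1q_1+a_2q_2$, where $a_1,a_2\in\CM$ are
independent over $\R$. Put
\[
\tau=\frac{a_2}{ia_1}.
\]
Changing the signs of $x_2$ and $\xi_2$ if necessary, we have $\re\tau>0$.

In the integrable case, Eliasson's theorem \cite{VW} gives symplectic
coordinates near $m$ in which $p=F(q)$, where $F:(\R^2,0)\to(\CM,0)$ is a
local diffeomorphism with $\partial_jF(0)=a_j$.

In the general case we put $F(c)=a_1c_1+a_2c_2$. The branches of $\Lambda$ are
tangent to the planes $\xi=0$ and $x=0$. A canonical map
$(x,\xi-d\phi(x))$ followed by one of the form $(x-d\psi(\xi),\xi)$, with
$\phi,\psi$ vanishing to third order, sends them onto these planes. Then
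Taylor's formula gives
\begin{equation}\label{eq:local}
p=F(q)+\sum_{i,j}b_{ij}(x,\xi)\,x_i\xi_j,\qquad b_{ij}(0)=0 .
\end{equation}

\subsection{Geometry of the singular Lagrangian}

Let $Z=\R\times\R/2\pi\ZM$, with coordinates $y=(t,\theta)$ and dual variables
$c=(c_1,c_2)$. We identify $\R^2$ with $\CM$, so that $q=\bar x\xi$. Define
two canonical maps $\kappa_\pm:(y,c)\mapsto(x,\xi)$ by
\[
\kappa_-:\quad x=e^{t+i\theta},\ q=c;\qquad\qquad
\kappa_+:\quad \xi=e^{-t+i\theta},\ q=c .
\]
We call $t\to-\infty$ the \emph{left} end of $Z$ and $t\to+\infty$ the
\emph{right} end.

\begin{lemm}\label{lem:chart}
There are a symplectomorphism $\kappa$ from a neighborhood of the zero section
of $T^*Z$ onto a neighborhood of $\Lambda\setminus\{m\}$, sending the zero
section onto $\Lambda\setminus\{m\}$, and a smooth real function $S$, such
that
\[
\kappa=\kappa_-\ \text{ at the left end},\qquad
\kappa(y,c)=\kappa_+(y-dS(c),c)\ \text{ at the right end}.
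\]
In the integrable case $p\circ\kappa=F(c)$. In the general case $S$ is
constant.
\end{lemm}

\begin{proof}
In the integrable case extend $q$ as $F^{-1}\circ p$, and extend $\kappa_-$ by
the joint flow of $q$. The cylinder $\Lambda\setminus\{m\}$ is a single orbit.
At its right end $\kappa_+^{-1}\kappa$ preserves $c$ and commutes with the
translations in $y$. Being symplectic, it is the translation by a closed
$1$-form in $c$.

In the general case the Hamiltonian fields $H_{p_1},H_{p_2}$ form a frame on
$\Lambda\setminus\{m\}$. By \eqref{eq:local} it is asymptotic to the same
constant frame in the coordinates $\kappa_-$ and $\kappa_+$. These two
parametrizations of the ends therefore define the same orientation, and they
extend to a diffeomorphism $Z\to\Lambda\setminus\{m\}$. We conclude by
Weinstein's neighborhood theorem \cite{W}, whose proof leaves the given
symplectic charts unchanged at the ends.
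\end{proof}

We identify $\Lambda\setminus\{m\}$ with $Z$, and fix the constant in $S$ by
$S(0)=\int_{\{\theta=0\}}\alpha_0$. In the integrable case $S$ is the
regularized action of \cite{V1,V2}, and we extend it to a function in
$C_0^\infty(\R^2)$.

\section{Microlocal analysis}\label{sec:micro}

\subsection{Fourier integral operators}

Let $\mathcal F_h$ be the unitary semi-classical Fourier transform. The maps
$\kappa_-^{-1}$ and $\kappa_+^{-1}$ are quantized by the unitary operators
$L^2(\R^2)\to L^2(Z)$ given by
\[
W_-u(y)=e^{t}u(e^{t+i\theta}),\qquad
\widetilde Wu(y)=e^{-t}(\mathcal F_hu)(e^{-t+i\theta}).
\]
Both transform the Weyl quantization $Q_j$ of $q_j$ into $hD_{y_j}$. We use
the classical formula of Tate and Gelfand (see \cite[\S6.7]{V1}): the Fourier
transform $\mathcal F_h$ sends $|x|^{i\sigma-1}e^{in\arg x}$ to
$C(\sigma,n)|\xi|^{-i\sigma-1}e^{in\arg\xi}$, where
\begin{equation}\label{eq:C}
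C(\sigma,n)=i^{-|n|}(2h)^{i\sigma}\,
\frac{\Gamma\bigl(\frac{1+|n|+i\sigma}2\bigr)}
     {\Gamma\bigl(\frac{1+|n|-i\sigma}2\bigr)} .
\end{equation}
By analytic continuation this holds on $\xi\neq0$ whenever $\im\sigma<1$. In
particular $\widetilde WW_-^{-1}=C(D_t,D_\theta)$.

We also use the $C^\infty$ version of the following facts \cite[\S2]{HS1}. A
canonical transformation has local unitary quantizations for which Egorov's
theorem holds modulo $O(h^2)$ on Weyl symbols. Their principal symbols are
unique up to constants. Continuation along a loop multiplies them by
$e^{i\mathsf a/h}i^\mu$, where $\mathsf a$ is the difference of the actions
and $\mu\in\ZM$ is a Maslov index.

The operators $W_-$, $\widetilde W$ and $e^{iS(hD)/h}$ are of this kind. Let
$U$ be such a quantization of the chart at $m$. Continue $UW_-^{-1}$ along the
cylinder to a quantization $V$ of $\kappa$. It is single-valued, because it is
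so at the left end. At the right end it has the same principal symbol as
$UW_+^{-1}$, where
\[
W_+=G(hD)^{-1}\widetilde W,\qquad G(c)=i^\mu e^{iS(c)/h},
\]
and $\mu$ is the Maslov index of the loop $\{\theta=0\}$ through $m$. After
multiplying $V$ by a pseudo-differential operator $1+O(h)$, we have
\begin{equation}\label{eq:glue}
V=UW_-^{-1}\ \text{ at the left end},\qquad
V=UW_+^{-1}\ \text{ at the right end},
\end{equation}
microlocally near $\Lambda$. We use $V$ only over a fixed compact part of $Z$.

Fix a small $R>0$ such that $U$ is defined and \eqref{eq:glue} holds near the
closure of $\Omega=\{|x|,|\xi|<4R\}$. Let $\Pi$ be a pseudo-differential
operator whose symbol is supported in $\Omega$ and equals $1$ for
$|x|,|\xi|\le2R$. Let $\psi_-(t)+\psi_0(t)+\psi_+(t)=1$ be a partition of
unity with $\psi_0\in C_0^\infty$, and with $\psi_\pm$ supported in the part
of the corresponding end where $|x|,|\xi|<R$. The domain of $V$ is taken to
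contain the support of $\psi_0$ in its interior. The operators $U^{\pm1}$ and
$V^{\pm1}$ always include microlocal cut-offs.

\subsection{Spectral parameter dependence}

Our parameters are $n\in\ZM$ and $\sigma\in\CM$ with $|\im\sigma|<\frac12$.
We write
\[
\eps=(h\sigma,hn),\qquad s=h+|\eps|,\qquad T=|\log s|,
\]
\[
E(\eps)=F(\eps)+h\,r(m),\qquad \PP=h^{-1}\bigl(P-E(\eps)\bigr).
\]
The functions $F$ and $S$ are extended almost analytically in their first
variable. \emph{In the general case $(\sigma,n)$ always stays in a bounded
set. In the integrable case we only require $s$ to be small.} Define
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi(\sigma,n)={}&\frac{S(\eps)}h+(\mu+|n|)\frac\pi2-\sigma\log(2h)\\
&+i\log\Gamma\Bigl(\frac{1+|n|+i\sigma}2\Bigr)
-i\log\Gamma\Bigl(\frac{1+|n|-i\sigma}2\Bigr).
\end{split}
\end{equation}
Then $e^{-i\Phi}=C(\sigma,n)/G(\eps)$ and
$W_+W_-^{-1}=e^{-i\Phi(D_t,D_\theta)}$. Since
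$\Gamma'(z)/\Gamma(z)=\log|z|+O(1)$ for $\re z\ge\frac14$, we have
$\partial_\sigma\Phi=T+O(1)$. The ratio $(h+|\eps+h\eta|)/s$ lies between
$(1+|\eta|)^{-1}$ and $1+|\eta|$, so for real $\sigma$
\begin{equation}\label{eq:dPhi}
\partial_\sigma\Phi(\sigma+\eta_1,n+\eta_2)=T+O(1+|\eta|),
\qquad \eta\in\R\times\ZM .
\end{equation}
For $k\in\ZM$ the equation $\Phi(\sigma,n)=2\pi k$ thus has at most one real
solution with $s$ small. We denote it by $\sigma_{n,k}$, and put
$\eps_{n,k}=(h\sigma_{n,k},hn)$.

\subsection{The transport operator}\label{sec:transport}

In the chart $U$, put $Y_0=1$ and $Y_j=(Q_j-\eps_j)/h$ for $j=1,2$. In the
general case add the four operators $x_iD_{x_j}$ to the list of the $Y_\nu$.
In the chart $V$, put $Y_0=1$ and $Y_j=D_{y_j}-\eps_j/h$.

\begin{lemm}\label{lem:structure}
Microlocally near $\overline\Omega$, and modulo $O(h^\infty)$,
\begin{equation}\label{eq:structure}
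U^{-1}\PP U=a_1Y_1+a_2Y_2+\sum_\nu B_\nu Y_\nu ,
\end{equation}
where the $B_\nu$ are classical operators of order $0$, smooth in $\eps$ and
almost analytic in $\eps_1$, whose principal symbols vanish at
$(x,\xi,\eps)=0$. The operator $V^{-1}\PP V$ has the same form, without the
vanishing condition; in the general case its coefficient $B_0$ is affine in
$(\sigma,n)$.
\end{lemm}

\begin{proof}
In the integrable case write
$F(q)-F(\eps)=\sum_j f_j(q,\eps)(q_j-\eps_j)+O(|\im\eps_1|^\infty)$, with
$f_j(0,0)=a_j$. Since $\{f_j,q_j\}=0$, the operator $\Op(f_j)(Q_j-\eps_j)$ has
no sub-principal term. Hence $B_0$ has principal symbol $r-r(m)$. The same
argument applies in the chart $V$. In the general case use \eqref{eq:local},
noting that $\{b_{ij},x_i\xi_j\}$ vanishes at $0$. In the chart $V$ use that
$p\circ\kappa$ vanishes for $c=0$.
\end{proof}

Let $e_\eps=e^{i\sigma t+in\theta}$. The \emph{amplitude} of a function
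$e_\eps v$ on $Z$ is $v$. The following rules are immediate.
\begin{itemize}
\item[(A1)] In every chart $Y_1,Y_2$ act on amplitudes as $D_t,D_\theta$. The
other $Y_\nu$ act as operators of order at most one whose coefficients are
trigonometric polynomials in $\theta$, affine in $(\sigma,n)$.
\item[(A2)] In the chart $W_-$, the operator $x_i$ is $e^t$ times a
trigonometric polynomial. The operator $hD_{x_i}$ is $e^{-t}$ times a first
order operator with trigonometric coefficients that are linear in $(\eps,h)$.
In the chart $\widetilde W$ the same holds after exchanging $x_i$ with
$hD_{x_i}$ and $t$ with $-t$.
\item[(A3)] For real $\eps$, the operator $G(hD)/G(\eps)$ acts as
$\exp\frac ih\bigl(S(\eps+hD)-S(\eps)\bigr)$. This differs from the translation
$e^{i\,dS(0)\cdot D}$ by $O(s^{1/2})$ as a map $L^2\to H^{-1}$. Its Taylor
expansion in $(\eps,h)$ is that translation composed with a series of constant
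coefficient differential operators.
\end{itemize}

Set $\eps=0$ in the principal symbols of the $B_\nu$, and restrict them to
$\Lambda$. Then \eqref{eq:structure} becomes a first order operator $L$ on
amplitudes. It is the usual transport operator, and so it is the same in all
charts:
\[
L=e_\eps^{-1}\Bigl(\tfrac1i\mathcal L_{H_p}+r-r(m)-a_1\sigma-a_2n\Bigr)e_\eps ,
\]
where $\mathcal L$ is the Lie derivative on half-densities on $Z$. By (H) it
is elliptic. The coefficients of $L-L_0$, where
\[
L_0=a_1D_t+a_2D_\theta=a_1(D_t+i\tau D_\theta),
\]
are $O(e^{-|t|})$ with all their derivatives. In the integrable case
$L=L_0+r-r(m)$.

\section{Non-singular quantization conditions}\label{sec:regular}

In this section we are in the integrable case. The construction is the usual
averaging on a torus, without small divisors as in \cite{MS}. We only need to
follow its constants as the torus approaches $\Lambda$.

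\begin{prop}\label{prop:regular}
There are $\delta_0,C>0$ and functions $F_j(\eps)=O(|\eps|^{-C(j-1)})$,
$j\ge1$, defined for small real $\eps\neq0$, with the following property. If
$\eps=\eps_{n,k}$ is small and $s\ge h^{\delta_0}$, there is a normalized $u$
with
\[
(P-E)u=O(h^\infty),\qquad E\sim F(\eps)+\sum_{j\ge1}h^jF_j(\eps).
\]
The term $F_1(\eps)$ is the mean of $r$ on the torus $q=\eps$.
\end{prop}

\begin{proof}
By \eqref{eq:glue}, the operators $UQ_jU^{-1}$ and $VhD_{y_j}V^{-1}$ glue to
operators $H_j$ near $\Lambda$, with symbols $q_j+O(h^2)$. Since
$e^{i\Phi(\sigma,n)}=1$, the functions $UW_-^{-1}e_\eps$ and $Ve_\eps$ glue to
a function $u_0$, of polynomially bounded norm, with
$(H_j-\eps_j)u_0=O(h^\infty)$.

The torus $q=c$ is the quotient of $Z$ by the translation
$\varpi(c)=dS(c)+(-\log|c|,\arg c)$. On $\mathcal N=\{|q-\eps|<s/4\}$ define
angles $\vartheta\in\R^2/\ZM^2$ by
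$y=\vartheta_1\varpi(c)+\vartheta_2(0,2\pi)$. The explicit formulas for
$\kappa_\pm$ show that the derivatives of order $l\ge1$ of the chart
$(\vartheta,c)$ and of its inverse are $O(s^{-C_0l})$, for some $C_0\ge1$.

Say that a function supported in $\mathcal N$ has \emph{loss} $d$ if its
derivatives of order $l$ in $(\vartheta,c)$ are $O(s^{-d-C_0l})$. A fixed
smooth vector field raises the loss by at most $2C_0$. If $\delta_0$ is small,
the symbolic calculus therefore applies to such functions, and each power of
$h$ in a composition costs a bounded amount of loss.

Extend each function $b(\vartheta)$ on the torus $q=\eps$ to
$b^\flat=\chi((q-\eps)/s)\,b(\vartheta)$, with a fixed cut-off $\chi$ equal to
$1$ near $0$. A symbol vanishing on the torus has the form
$\sum b_j\,(q_j-\eps_j)$. It therefore acts on $u_0$ as $h$ times another
symbol, again at a bounded cost in loss. As in lemma \ref{lem:structure},
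$(P-F(\eps))u_0=h\Op(r+O(h))u_0$. Commuting $P$ with $\Op(b^\flat)$ and
repeating the division, we obtain
\[
h^{-1}(P-F(\eps))\Op(b^\flat)u_0\sim
\Op\Bigl(\bigl(\tfrac1iH_pb+rb+\textstyle\sum_{j\ge1}h^jR_jb\bigr)^\flat\Bigr)u_0,
\]
where the differential operator $R_j$ raises the loss by $O(j)$.

In the coordinates $y$ the torus has length $T+O(1)$, the field $H_p$ is
constant and uniformly elliptic, and $r$ has bounded derivatives. By Fourier
series, $H_p$ has an inverse of norm $O(T)$ on $L^2$ functions of mean zero.
This inverse commutes with derivatives, so it costs a bounded amount of loss.
Moreover, the solution $\phi$ of mean zero of $\frac1iH_p\phi=F_1-r$ satisfies
$\|d\phi\|_{H^l}=O(T^{1/2})$ for all $l$. Hence $\phi=O(T)$, and $e^{\pm\phi}$
has bounded loss.

We can now solve successively for $b\sim e^\phi(1+hb_1+\cdots)$, choosing
$F_{j+1}$ so that the equation for $b_j$ has a right-hand side of mean zero.
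Both $b_j$ and $F_{j+1}$ have loss $O(j)$, so the series are asymptotic if
$\delta_0$ is small. In the chart $V$ the resulting function has leading
amplitude $e^\phi$. Its norm is thus bounded below by a power of $s$, and we
may normalize it.
\end{proof}

\section{Bohr--Sommerfeld for a focus-focus singularity}\label{sec:ff}

\subsection{Regularization of the sub-principal term}

The function
\[
w=e^{\tau t+i\theta}
\]
is a diffeomorphism $Z\to\CM^*$, and $L_0w=0$. We say that a function on $Z$
\emph{settles} if it converges exponentially to a constant at each end, and
all its derivatives decay exponentially.

\begin{lemm}\label{lem:CR}
There are a diffeomorphism $\Psi$ of $Z$, a nowhere vanishing function $\rho$
and, for each $\zeta\in\CM$, a function $\varphi_\zeta$, such that
\[
L-\zeta=\rho\,e^{\varphi_\zeta}\,\Psi^*(L_0-\zeta)(\Psi^*)^{-1}
e^{-\varphi_\zeta}.
\]
The functions $\Psi(y)-y$, $\rho$ and $\varphi_\zeta$ settle, with
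$\rho\to1$ at both ends and $\varphi_\zeta\to0$ at the left end. The map
$\Psi$ and the function $\rho$ do not depend on the parameters, and
$\varphi_\zeta$ is affine in $(\sigma,n,\zeta)$. In the integrable case
$\Psi=\mathrm{id}$, $\rho=1$, and $\varphi_\zeta$ does not depend on the
parameters either.
\end{lemm}

\begin{proof}
In the coordinate $w$, the elliptic field $H_p$ has a Beltrami coefficient
that decays exponentially in $|t|$, with all its $y$-derivatives. It extends
to a H\"older continuous coefficient of modulus less than $1$ on the Riemann
sphere. By the Korn--Lichtenstein theorem \cite{Ch} and uniformization, there
is a diffeomorphism $\tilde w$ of the sphere, with H\"older continuous
differential, that fixes $0$ and $\infty$, is smooth elsewhere, and satisfies
$H_p\tilde w=0$. Then $\log(\tilde w/w)$ converges exponentially at both ends.
Interior elliptic estimates for $H_p\log(\tilde w/w)=-H_p\log w$ show that it
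settles. In the integrable case we take $\tilde w=w$.

With $\Psi=w^{-1}\circ\tilde w$ we get
$L-\zeta=\rho\,\Psi^*(L_0-\zeta+b)(\Psi^*)^{-1}$, where $b$ is affine in the
parameters and decays exponentially with its derivatives. It remains to solve
$L_0\phi=-b$ and to set $\varphi_\zeta=\phi\circ\Psi$. The mean of $\phi$ in
$\theta$ is found by integration. On the other Fourier modes $L_0$ is
invertible, and it remains so with a small exponential weight, because
$\re\tau\ne0$.
\end{proof}

We write $\varphi=\varphi_0$ and define
\[
I=-i\lim_{t\to+\infty}\varphi .
\]
Thus $e^{iI}$ is the ratio of the two limits of the bounded solution
$e^\varphi$ of $Lv=0$. In the general case $I$ is an affine function of
$(\sigma,n)$ with complex coefficients. In the integrable case it is the
constant
\begin{equation}\label{eq:I}
I=-\frac1{2\pi a_1}\int_Z\bigl(r-r(m)\bigr)\,dt\,d\theta .
\end{equation}

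Let $\SN_N$ be the space of functions on $Z$ all of whose derivatives lie in
$e^{-N|t|}L^2$. We always take $N>0$ outside $(\re\tau)\ZM$. On the $j$-th
Fourier mode $L_0$ is $-ia_1(\partial_t-j\tau)$. The equation $L_0v=f$ is
therefore solvable in $\SN_N$ exactly when $\int_Z w^{-j}f=0$ for all $j$ with
$|j|\re\tau<N$. With lemma \ref{lem:CR} this gives:

\begin{coro}\label{cor:CR}
The operator $L:\SN_N\to\SN_N$ is injective, and its range has codimension
$2\lfloor N/\re\tau\rfloor+1$. The solutions of $Lv=0$ of at most exponential
growth are the products of $e^\varphi$ with Laurent polynomials in
$w\circ\Psi$.
\end{coro}

\subsection{The connection coefficients}

For integers $j,\ell\ge0$ put
\[
\gamma_j^-(z)=\frac{C(\sigma-iz,n+j)}{C(\sigma,n)},\qquad
\gamma_j^+(z)=\frac{C(\sigma,n)}{C(\sigma+iz,n-j)},\qquad
\gamma^\pm_{j,\ell}=\partial_z^\ell\gamma_j^\pm(j\tau).
\]
The functions $\gamma_j^\pm$ are holomorphic for $\re z>-\frac12$. The
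estimate $\Gamma(Z_0+b)/\Gamma(Z_0)=O(|Z_0|^{\re b})$, for large $Z_0$ in the
right half-plane, gives $\gamma_j^\pm(z)=O(s^{\re z})$ locally uniformly in
$z$. Cauchy's inequality on a circle of radius $1/T$ then yields
\begin{equation}\label{eq:gamma}
\gamma^\pm_{j,\ell}=O\bigl(s^{j\re\tau}\,T^\ell\bigr).
\end{equation}

Let $\Alg$ be the algebra of polynomials in $\eps_1,\eps_2,h$ and the
$\gamma^\pm_{j,\ell}$, regarded as indeterminates. In the integrable case the
coefficients are complex numbers. In the general case they may depend on $n$,
and are entire functions of $\sigma$. We give $\eps_1,\eps_2,h$ the
\emph{weight} $1$, and $\gamma^\pm_{j,\ell}$ the weight $j\re\tau$. The
smallest positive weight is
\[
\tau_0=\min(1,\re\tau).
\]
By \eqref{eq:gamma}, a polynomial whose terms all have weight at least $d$
takes values that are $O(s^dT^C)$ for some $C$.

\subsection{Global solutions}

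The \emph{window} is the disc $|E|\le Kh$ in the general case, where $K$ is
arbitrary. In the integrable case it is the disc $|E|\le E_0$, where $E_0>0$
is small and independent of $h$. Let $D_{n,k}$ be the open disc with
\[
\text{center}\quad E(\eps_{n,k})-\frac{ha_1I}T,\qquad
\text{radius}\quad\frac{h|a_1|}T,
\]
where $I$ and $T$ are evaluated at $\eps_{n,k}$. These discs are disjoint, by
\eqref{eq:dPhi}.

\begin{theo}\label{theo:main}
Assume \textup{(H)}, and let $h$ be small enough.
\begin{enumerate}
\item The spectrum of $P$ in the window lies in the union of the $D_{n,k}$.
Each $D_{n,k}$ that meets the window contains exactly one point $E_{n,k}$ of
the spectrum, and it is an algebraically simple eigenvalue. In the window,
\[
\|(P-E)^{-1}\|\le C\Bigl(\frac{|\log h|}h+
\frac1{\operatorname{dist}(E,\operatorname{Spec}P)}\Bigr).
\]
In particular $(P-E)u=O(h^\infty)$ has a normalized solution if and only if
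$E$ is within $O(h^\infty)$ of some $E_{n,k}$.

\item Let $0<\delta<1$ and $N>0$. There is a polynomial $A\in\Alg$, whose
terms all have weight at least $\tau_0$, with the following property. If
$h+|\eps_{n,k}|\le h^\delta$, which is automatic in the general case, then
\[
E_{n,k}=F(\eps)+h\,r(m)+O(h^N),
\]
where $\eps=(h\sigma,\eps_2)$ is the unique solution with
$\sigma=\sigma_{n,k}+O(1/T)$ of the two quantization conditions
\begin{equation}\label{eq:BS}
\eps_2=hn,\qquad\qquad \Phi(\sigma,n)+I+A=2\pi k .
\end{equation}

\item In the integrable case, if $h+|\eps_{n,k}|\ge h^{\delta_0}$, then
$E_{n,k}\sim F(\eps_{n,k})+\sum_{j\ge1}h^jF_j(\eps_{n,k})$, with the notation
of proposition \ref{prop:regular}.
\end{enumerate}
All the estimates are uniform in $(n,k)$.
\end{theo}

Taking $\delta=\delta_0$, we see that every eigenvalue in the window is
determined modulo $O(h^\infty)$. The proof computes $A$ by a finite recursion.
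If $P=P_1+iP_2$ with $P_1,P_2$ commuting and self-adjoint, the $E_{n,k}$ are
the joint eigenvalues studied in \cite{V1}.

The proof rests on two propositions. The first constructs solutions, and the
second shows that there are no others.

\subsubsection{Construction of solutions}

\begin{prop}\label{prop:quasi}
Let $\delta$ and $N$ be given. There is $A\in\Alg$, with terms of weight at
least $\tau_0$, such that the following holds. If $s\le 2h^\delta$,
$\im\sigma=O(1/T)$ and $\Phi+I+A\in2\pi\ZM$, there is a function $u$ with
$\|u\|\ge1/C$ and $\|\PP u\|=O(s^N)$.
\end{prop}

In this paragraph we assume $s\le2h^\delta$ and $\im\sigma=O(1/T)$. Fixed
negative powers of $h$, and powers of $T$, are then absorbed by taking more
terms in the expansions. The number
\[
\omega=e^{-i\Phi(\sigma,n)}
\]
is bounded together with its inverse. We treat it as one more indeterminate,
of weight $0$. Let $\Alg_N$ be the space of Laurent polynomials in $\omega$
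and polynomials in the indeterminates of $\Alg$, with coefficients in $\SN_N$.
In the general case these coefficients are entire functions of $\sigma$.

For $v\in\SN_N$ put
\[
\TT v=U\Pi W_-^{-1}(e_\eps\psi_-v)+V(e_\eps\psi_0v)
+U\Pi W_+^{-1}(e_\eps\psi_+v).
\]
A classical operator $B$ on $\R^2$ acts formally on left amplitudes: expand
its symbol in $(\xi,\eps,h)$ and use (A2). The result is a power series in
$(\eps,h)$ whose term of degree $d$ is a differential operator with
coefficients $O(e^{d|t|})$. This action respects composition. There are
similar formal actions on right amplitudes, using also (A3), and in the chart
$V$. By lemma \ref{lem:structure}, $\PP$ acts formally as $L$ plus terms of
weight at least $1$.

\begin{lemm}\label{lem:outer}
Given $N$, let $N'$ be large enough and $v\in\SN_{N'}$. Let $B$ be a classical
operator with symbol supported in $\Omega$. If $v$ vanishes near the right
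end, then
\[
UBW_-^{-1}(e_\eps v)=\TT v'+O(s^N),
\]
where $v'\in\Alg_N$ is a truncation of the formal amplitude. The same holds at
the other end, for $UB\widetilde W^{-1}(G(\eps)e_\eps v)$. For every
$v\in\SN_{N'}$,
\[
\PP\TT v=\TT(Lv+v'')+O(s^N),
\]
with $v''\in\Alg_N$ of weight at least $1$.
\end{lemm}

\begin{proof}
Taylor's formula for the left symbol gives
\[
B=\sum_{|\beta|<J}b_\beta(x;\eps,h)(hD)^\beta+\sum_{|\beta|=J}B_\beta(hD)^\beta,
\]
with $B_\beta$ bounded on $L^2$. By (A2),
$(hD)^\beta W_-^{-1}(e_\eps v)=O(s^{|\beta|})$ in $L^2$ when $N'>|\beta|+1$.
Expanding the $b_\beta$ in $(\eps,h)$ gives the formal amplitude, and
\eqref{eq:glue} lets us write the result through $\TT$.

The right end is the same after a Fourier transform. We must also apply
$G(hD)^{\pm1}$. The Fourier transform of an amplitude in $\SN_{N'}$ is
holomorphic and rapidly decreasing in a strip. So $S$ may be replaced by a
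Taylor polynomial, and the expansion (A3) holds in $L^2$ for our complex
$\sigma$ too. In the chart $V$ we expand in $c$. The last assertion now
follows from lemma \ref{lem:structure} and (A1).
\end{proof}

Next we need solutions that cross the pinch. For $j\ge0$ let
$\beta_j(z)=e^{-z\partial_1S(0)-ij\partial_2S(0)}$. For $\re z>-\frac12$,
define homogeneous distributions on $\R^2$ by
\[
W_-u_j(z)=e_\eps\,e^{zt+ij\theta}\quad(j\ge0),\qquad
\widetilde Wu_{-j}(z)=G(\eps)\beta_j(z)\,e_\eps\,e^{-zt-ij\theta}\quad(j>0).
\]
Here $u_j(z)$ and $\mathcal F_hu_{-j}(z)$ are locally integrable functions.
By \eqref{eq:C} and (A3), their formal amplitudes are as follows. Those on the
right are to be multiplied by a power series in $(\eps,h)$ with constant term
$1$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
 &\text{left}&\text{right}\\ \hline
u_j(z)&e^{zt+ij\theta}&\omega\,\beta_j(z)\gamma_j^-(z)\,e^{zt+ij\theta}\\
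u_{-j}(z)&\omega^{-1}\beta_j(z)\gamma_j^+(z)\,e^{-zt-ij\theta}&
e^{-zt-ij\theta}
\end{array}
\end{equation}

\begin{lemm}\label{lem:local}
For every $j\in\ZM$ and every $N$ there is a distribution $\Xi_j$ such that
\[
\PP U\Pi\,\Xi_j=\TT(Lg_j+f_j)+O(s^N).
\]
Here $g_j$ is the part of weight $0$ of the formal amplitude of $U\Pi\,\Xi_j$,
both $Lg_j$ and $f_j$ belong to $\Alg_N$, and $f_j$ has weight at least
$\tau_0$. For $j\ne0$ the function $g_j$ contains no indeterminate, is
supported in the end where $w^j$ decays, and equals $w^j(1+o(1))$ there. The
function $g_0$ tends to $1$ at the left end and to $\omega$ at the right end.
\end{lemm}

\begin{proof}
Use the complex coordinates $x_1\pm ix_2$. Call a \emph{word} a product $M$ of
letters of three kinds: the coordinates $x$, the corresponding derivatives
$hD$, and the $Y_\nu$, also written in these coordinates. Give $x$ and $hD$
the \emph{degree} $1$, the $Y_\nu$ the degree $0$, and $\eps,h$ the degree $2$.
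We consider linear combinations of the expressions
\begin{equation}\label{eq:term}
\mathsf c\,M\,u^{(\ell)},\qquad u^{(\ell)}=\partial_z^\ell u_j(|j|\tau),
\end{equation}
where $\mathsf c$ is a monomial in $(\eps,h)$.

Let $Y=a_1Y_1+a_2Y_2$. Each letter is an eigenvector of $[Y,\cdot\,]$, so
$[Y,M]=\lambda_MM$ with a constant $\lambda_M$. Also
$Yu_j(z)=\mp ia_1(z-|j|\tau)u_j(z)$. Hence
\[
Y\,Mu^{(\ell)}=\lambda_M\,Mu^{(\ell)}\mp ia_1\ell\,Mu^{(\ell-1)} .
\]
Thus $Y$ maps the span of the $Mu^{(\ell)}$, $\ell\ge0$, onto itself, whether
or not $\lambda_M$ vanishes. This is why resonances do no harm.

The Taylor expansions of the $B_\nu$ in \eqref{eq:structure} at
$(x,\xi,\eps,h)=0$ contain only terms of positive degree. So for any $N'$ we
can find, degree by degree, a finite sum
\[
\Xi_j=u_j(|j|\tau)+\text{terms \eqref{eq:term} of positive degree}
\]
such that $U^{-1}\PP U\Pi\,\Xi_j$ is a finite sum of terms
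$B\,\mathsf cMu^{(\ell)}$, with $\mathsf cM$ of degree at least $N'$ and $B$
classical and supported in $\Omega$. The Taylor remainders have this form. So
does the commutator with $\Pi$, whose symbol vanishes near $0$.

For a term \eqref{eq:term} in which $\mathsf c$ has weight $d$, put
\begin{align*}
d_-&=d+\#\{\text{letters }hD\}+\max(-j,0)\re\tau,\\
d_+&=d+\#\{\text{letters }x\}+\max(j,0)\re\tau .
\end{align*}
By (A1), (A2) and \eqref{eq:table}, its left amplitude has weight at least
$d_-$ and its right amplitude has weight at least $d_+$. The coefficients of
both are $O(\langle t\rangle^\ell e^{(d_+-d_-)t})$. For the error terms,
$d_-+d_+\ge N'$.

Suppose that $d_+\ge d_-$. The term \eqref{eq:term} is homogeneous up to
logarithms, and its degree of homogeneity has real part greater than $-2$. It
therefore has no part supported at the origin: it is the locally integrable
function given by its left amplitude. There are two possibilities.
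\begin{itemize}
\item If $d_-\ge N'/4$, then $B\,\mathsf cMu^{(\ell)}=O(h^{-1}s^{N'/4}T^C)$ in
$L^2$, because $B$ has norm $O(h^{-1})$ from polynomially weighted $L^1$ to
$L^2$. This is negligible, and both formal amplitudes have weight at least
$N'/4$.
\item Otherwise $d_+-d_-\ge N'/2$. After a cut-off for large $|x|$, lemma
\ref{lem:outer} applies. The right amplitude, which is thereby discarded, has
weight at least $N'/2$.
\end{itemize}
The case $d_+<d_-$ is symmetric under the Fourier transform. So for large $N'$
we have $\PP U\Pi\,\Xi_j=\TT f+O(s^N)$, where $f\in\Alg_N$ is the formal
amplitude of the left-hand side up to terms of high weight. Its part of weight
$0$ is $Lg_j$.

Finally, a term contributes to $g_j$ on the left only if $d_-=0$. This forces
$j\geq0$, and a term of positive degree must then contain a letter $x$, so
that it is $o(w^j)$. The same holds on the right with $d_+$, $j\le0$ and $hD$.
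The leading terms are read from \eqref{eq:table}, where
$\beta_0(0)=\gamma_0^-(0)=1$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:quasi}]
Let $f_*=L(\psi_+e^\varphi)$, which has compact support. Given $N'$, put
$J=\lfloor N'/\re\tau\rfloor$, and take the $\Xi_j$ of lemma \ref{lem:local}
at the order $N'$. We claim that every $f\in\SN_{N'}$ can be written uniquely
as
\begin{equation}\label{eq:split}
f=Lv+\sum_{0<|j|\le J}\lambda_jLg_j+\lambda_*f_*,\qquad v\in\SN_{N'} .
\end{equation}
If $f=0$, then $v+\sum\lambda_jg_j+\lambda_*\psi_+e^\varphi$ is a bounded
solution of the transport equation that tends to $0$ at the left end. By
corollary \ref{cor:CR} it vanishes. Its asymptotics at the two ends then give
$\lambda_*=0$, all $\lambda_j=0$, and $v=0$. Existence follows because the
range of $L$ has codimension $2J+1$. In the general case \eqref{eq:split}
inverts a holomorphic family of isomorphisms, so the decomposition is
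holomorphic in $\sigma$.

Start with $u=U\Pi\,\Xi_0$. Suppose that at some stage
\[
\PP u=\TT(\Delta f_*+f)+O(s^N),
\]
where $\Delta\in\Alg[\omega^{\pm1}]$, and $f\in\Alg_{N'}$ has weight at least
$d$. Apply \eqref{eq:split} to each coefficient of $f$, and subtract
$\TT v+\sum\lambda_jU\Pi\,\Xi_j$ from $u$. By lemmas \ref{lem:outer} and
\ref{lem:local} we get an identity of the same form. In it $\Delta$ is
replaced by $\Delta+\lambda_*$, and the new $f$ has weight at least
$d+\tau_0$. This new $f$ lies in $\Alg_{N''}$, where $N''$ is as large as we
wish if $N'$ is large enough. The number of steps needed to reach a weight
greater than $N$ is known in advance. If we start from a large enough $N'$, we
therefore end with
\[
\PP u=\Delta\,\TT f_*+O(s^N).
\]

Only the first step contributes to the weight $0$. There $f=Lg_0$ modulo
positive weights, and $g_0-v-\sum\lambda_jg_j-\lambda_*\psi_+e^\varphi$ is a
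bounded solution with limit $1$ at the left end. It equals $e^\varphi$.
Comparing the limits at the right end, we find
\[
\Delta=\omega e^{-iI}-1+\text{terms of weight at least }\tau_0 .
\]
Successive approximations now give $A\in\Alg$, with terms of weight at least
$\tau_0$, such that the substitution $\omega=e^{i(I+A)}$ leaves in $\Delta$
only terms of weight greater than $N$. When $\Phi+I+A\in2\pi\ZM$ this is the
actual value of $\omega$, and so $\PP u=O(s^N)$. On the part of $\Lambda$
outside $\Omega$, the amplitude of $u$ is then $e^\varphi+o(1)$. Hence
$\|u\|\ge1/C$.
\end{proof}

\subsubsection{The a priori estimate}

\begin{prop}\label{prop:apriori}
For small $h$ the spectrum of $P$ in the window is discrete. If $E$ lies in
the window and outside the discs $D_{n,k}$, then
\[
\|(P-E)^{-1}\|\le Ch^{-1}\bigl|\log(h+|E|)\bigr| .
\]
Each disc that meets the window contains at most one eigenvalue, counted with
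algebraic multiplicity.
\end{prop}

The idea is that, on the scale $t\sim T$, the problem converges to a first
order operator on a circle. In this paragraph $\sigma$ is real, and all limits
are taken along sequences of parameters with $s\to0$. For $u\in L^2(X)$ put
\[
v_\pm=e_\eps^{-1}W_\pm\Pi U^{-1}u,\qquad v_0=e_\eps^{-1}V^{-1}u,\qquad
\Am u=\psi_-v_-+\psi_0v_0+\psi_+v_+ .
\]
Write $\widetilde\Phi=\Phi(\sigma+D_t,n+D_\theta)$, so that
$v_+=e^{-i\widetilde\Phi}v_-$.

\begin{lemm}\label{lem:amplitude}
Suppose that $(\PP-\zeta)u=f$, with $\zeta$, $\|u\|$ and $\|f\|$ bounded. Then
\begin{gather}
(L-\zeta)\Am u=\Am f+O(s^{1/3})\quad\text{in }H^{-1}(|t|<\tfrac23T),
\label{eq:amp}\\
\|u\|\le C\|\Am u\|_{L^2(|t|<\frac35T)}+o(1).\label{eq:norm}
\end{gather}
\end{lemm}

\begin{proof}
First, $v_\pm$ and $v_0$ are bounded in $H^1$. Indeed, the commutators of
$\PP$ with the cut-offs are bounded, and $L_0$ is elliptic. If $R$ and $s$ are
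small, the $B_\nu$ in \eqref{eq:structure} have small norm on functions
microlocalized in $\Omega$, so by (A1) the terms $B_\nu Y_\nu$ can be
absorbed. In the chart $V$ we choose the cut-off close to the zero section.
The $B_\nu$ are then close to multiplication operators, and we use the
ellipticity of $L$.

A classical operator $B$ with compactly supported symbol, and principal symbol
$b$, satisfies $B=b(x,0)+\sum hD_{x_i}B_i+O(h)$ with $B_i$ bounded. By (A2),
on the region $t>-\frac23T$ the operator $hD_{x_i}$ has norm $O(s^{1/3})$ from
$L^2$ amplitudes to $H^{-1}$ amplitudes. Apply this to the $B_\nu$, and to the
commutator with $\Pi$, whose symbol vanishes for $|x|\le2R$, $\xi=0$. We
obtain \eqref{eq:amp} for $v_-$ near the support of $\psi_-$.

The same argument works for $v_0$. It works for $v_+$ in the chart
$\widetilde W$, and (A3) transfers the result to the chart $W_+$, because
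$G(hD)$ commutes with $Y_1$ and $Y_2$, and is scalar in the general case. By
\eqref{eq:elliptic}, $u$ is $O(h)$ microlocally away from $\Lambda$. So
\eqref{eq:glue} gives $v_\pm-v_0=O(h)$ in $L^2$ on the supports of the
$\psi_\pm'$. This proves \eqref{eq:amp}.

For the same reason, the part of $u$ microlocalized away from $m$ is
controlled by $\Am u$ on a compact set, up to $O(h)$. The remaining part is
controlled by $\|v_-\|$. So for \eqref{eq:norm} it is enough to bound $v_-$ on
$t<-\frac35T$. By \eqref{eq:dPhi}, for real $\lambda$,
\[
e^{i\widetilde\Phi}e^{i\lambda t/T}e^{-i\widetilde\Phi}
=e^{i\lambda(t/T+1)}+O\bigl(|\lambda|(1+|\lambda|)/T\bigr)
\quad\text{as maps }H^1\to L^2 .
\]
If $\chi'\in C_0^\infty(\R)$, Fourier inversion therefore gives
\[
e^{i\widetilde\Phi}\chi(t/T)\,v_+=\chi(t/T+1)\,v_-+O(1/T).
\]
Take $\chi=1$ on $(-\infty,\frac25]$, with support in $(-\infty,\frac35)$.
Then $v_-$ on $t<-\frac35T$ is controlled by $v_+$ on $t<\frac35T$, up to
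$O(1/T)$.
\end{proof}

Let $\tilde v=(\Psi^*)^{-1}(e^{-\varphi}\Am u)$. The \emph{profile} of $u$ is
the function
\[
\mathsf t\longmapsto T^{1/2}\int_0^{2\pi}\tilde v(T\mathsf t,\theta)\,d\theta,
\qquad |\mathsf t|<\tfrac23 .
\]

\begin{lemm}\label{lem:limit}
Suppose that $(\PP-\zeta)u=a_1f/T$, with $\|u\|$ and $\|f\|$ bounded.
\begin{enumerate}
\item If $\zeta=ia_1\eta$ with $\eta$ real, $|\eta|\le\frac23\re\tau$ and
$|\eta|T\to\infty$, then $\|u\|\to0$.
\item Suppose that $T\zeta/a_1\to z$ and $e^{i(\Phi+I)}\to e^{i\Theta}$. Along
a subsequence, the profile of $u$ converges in $L^2_{\mathrm{loc}}$ to some
$\mathsf u$, and that of $f$ converges weakly to some $\mathsf f$. They
satisfy
\[
(D_{\mathsf t}-z)\mathsf u=\mathsf f,\qquad
\mathsf u(\tfrac12)=e^{-i\Theta}\,\mathsf u(-\tfrac12).
\]
Moreover $\mathsf u=0$ if and only if $\|u\|\to0$ along this subsequence.
\end{enumerate}
\end{lemm}

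\begin{proof}
Let $\chi\in C_0^\infty(-\frac23,\frac23)$ be equal to $1$ near
$[-\frac35,\frac35]$.

1. Define $\tilde v$ with $\varphi_\zeta$ in place of $\varphi$. By
\eqref{eq:amp} and lemma \ref{lem:CR}, $(L_0-\zeta)(\chi(t/T)\tilde v)$ is the
sum of a term $O(1/T)$ in $L^2$ and a term $O(s^{1/3})$ in $H^{-1}$. On the
$j$-th mode the symbol of $(L_0-\zeta)/a_1$ has imaginary part
$j\re\tau-\eta$. So $(L_0-\zeta)^{-1}:H^{-1}\to L^2$ has norm $O(1/|\eta|)$.
Hence $\chi(t/T)\tilde v\to0$, and we conclude by \eqref{eq:norm}.

2. Now $\zeta\Am u=O(1/T)$ may be moved to the right-hand side. The same
argument shows that the non-zero modes of $\chi(t/T)\tilde v$ tend to $0$. For
the zero mode, write the $H^{-1}$ error as $f'+D_tf''$, with
$f',f''=O(s^{1/3})$ in $L^2$. After subtracting $f''/a_1$ from $\tilde v$, the
profile is bounded in $H^1_{\mathrm{loc}}$. This gives the convergence. Since
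$\rho\to1$ at both ends and $Ts^{1/3}\to0$, we also get the limit equation.
The last assertion follows from \eqref{eq:norm}.

For the boundary condition, let $\chi_1\in C_0^\infty$ be supported near
$\frac12$. By \eqref{eq:dPhi},
\[
e^{i\widetilde\Phi}\chi_1(t/T)=e^{i\Phi(\sigma,n)}\chi_1(t/T+1)+O(T^{-1/2})
\quad\text{in }L^2(Z).
\]
Pair the identity $v_+=e^{-i\widetilde\Phi}v_-$ with $T^{-1/2}\chi_1(t/T)$. As
$\varphi$ tends to $0$ and $iI$ at the two ends, we obtain
$\mathsf u(\mathsf t)=e^{-i\Theta}\mathsf u(\mathsf t-1)$ near
$\mathsf t=\frac12$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:apriori}]
We first show that $\|u\|\le Ch^{-1}|\log(h+|E|)|\,\|(P-E)u\|$ outside the
discs. If this fails, however small $E_0$ is chosen in the integrable case,
there is a sequence with $h+|E|\to0$, $E$ outside the discs, $\|u\|=1$ and
$(P-E)u=o(h/|\log(h+|E|)|)$. Since $a_2=i\tau a_1$, we may choose an integer
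$n$ and real numbers $\sigma,\eta$ such that
\[
E=E(\eps)+iha_1\eta,\qquad|\eta|\le\tfrac12\re\tau+o(1).
\]
Then $T=|\log(h+|E|)|+O(1)$. By the first part of lemma \ref{lem:limit},
$\eta T$ is bounded. The second part gives, along a subsequence, a non-zero
$\mathsf u$ with $(D_{\mathsf t}-z)\mathsf u=0$, where $z=\lim i\eta T$. The
boundary condition then says that $\Phi+I+i\eta T=2\pi k+o(1)$ for some
integers $k$. By \eqref{eq:dPhi}, $E$ is within $o(h/T)$ of the center of
$D_{n,k}$. This is a contradiction.

The adjoint $P^*$ also satisfies (H). The discs of $P$ and the conjugates of
those of $P^*$ cover an area $o(h^2)$ in $|E|\le h$. So $P-E$ is invertible
for some $E$. By analytic Fredholm theory the index is zero and the spectrum
is discrete, and the resolvent bound follows.

Suppose now that, along a sequence with $s\to0$, the disc $D_{n,k}$ carries
total multiplicity at least $2$. Take $\eps=\eps_{n,k}$, so that
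$e^{i\Phi}=1$, and assume that $I$ converges to some $I_\infty$. There are
orthonormal $u_1,u_2$ with
\[
\frac T{a_1}\PP u_1=z_1u_1,\qquad \frac T{a_1}\PP u_2=z_2u_2+bu_1,\qquad
|z_j+I|<1 .
\]
By lemma \ref{lem:limit}, $u_1$ has a limit profile $\mathsf u_1\ne0$. If $b$
were unbounded, the lemma applied to $u=u_2/b$ and $f=u_1$ would give
$\mathsf u_1=0$. So $b$ is bounded, and $u_2$ has a limit profile
$\mathsf u_2$. The lemma applied to linear combinations shows that
$\mathsf u_1,\mathsf u_2$ are independent. They span an invariant subspace of
$D_{\mathsf t}$ with the boundary condition
$\mathsf u(\frac12)=e^{-iI_\infty}\mathsf u(-\frac12)$, and the eigenvalues on
this subspace satisfy $|z+I_\infty|\le1$. But that operator has only the
algebraically simple eigenvalues $-I_\infty+2\pi\ZM$. This is again a
contradiction.
\end{proof}

\subsubsection{End of the proof}

\begin{proof}[Proof of theorem \ref{theo:main}]
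Suppose first that $h+|\eps_{n,k}|\le h^\delta$. Take $A$ from proposition
\ref{prop:quasi} at the order $N/\delta$, where we may assume $N\ge2$. On a
disc $|\sigma-\sigma_{n,k}|\le C/T$, Cauchy's inequality gives
$\partial_\sigma A=o(1)$. For large $C$ the map
$\sigma\mapsto\sigma-(\Phi+I+A-2\pi k)/T$, with $T$ frozen at $\eps_{n,k}$, is
thus a contraction of this disc. So \eqref{eq:BS} has a unique solution there,
and $\sigma=\sigma_{n,k}-I/T+o(1/T)$. The number $E=E(\eps)$ lies within
$o(h/T)$ of the center of $D_{n,k}$, and there is a normalized $u$ with
$(P-E)u=O(h^N)$.

Suppose next that $h+|\eps_{n,k}|\ge h^{\delta_0}$. Then proposition
\ref{prop:regular} gives such a pair $(E,u)$. On a fundamental domain
$|t|\le T/2+O(1)$ of the torus we have $r-r(m)=O(e^{-|t|})$. Dominated
convergence and \eqref{eq:I} give $F_1(\eps)=r(m)-a_1I/T+o(1/T)$ as $s\to0$.
So here too $E\in D_{n,k}$, if $E_0$ is small.

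Apply proposition \ref{prop:apriori} in a slightly larger window. The
resolvent is $O(T/h)$ on $\partial D_{n,k}$. If the disc contained no
eigenvalue, the maximum principle would give the same bound at $E$, which is
impossible. So it contains exactly one, $E_{n,k}$, and this is a simple pole
of the resolvent. The maximum principle for $(z-E_{n,k})(P-z)^{-1}$ gives
\[
\|(P-z)^{-1}\|\le C/|z-E_{n,k}|\qquad\text{for }z\in D_{n,k}.
\]
This completes the resolvent estimate. At $z=E$ it gives
$E_{n,k}=E+O(h^N)$.
\end{proof}

\section{Structure of the spectrum}\label{sec:spectrum}

\subsection{The size of the window}

By theorem \ref{theo:main}, the eigenvalues with $|E|\le Kh$ lie within
$O(h/|\log h|)$ of the lines $h(r(m)+a_2n+a_1\R)$. On each line their gaps are
$2\pi|a_1|h(1+o(1))/|\log h|$. The logarithmic accumulation found in \cite{V1}
therefore requires only (H). On the other hand, no quantization condition can
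hold in a fixed disc without classical integrability.

\begin{prop}\label{prop:window}
Assume \textup{(H)}, and suppose that $\{p_1,p_2\}$ does not vanish
identically on any neighborhood of $\Lambda$. Then every neighborhood of $0$
contains a non-empty open set of values $E$ for which $(P-E)u=O(h^\infty)$ has
a normalized solution, for all small $h$.
\end{prop}

\begin{proof}
Let $f\ge0$ be smooth, supported in the given neighborhood and close to $0$,
with $f(0)>0$. The form $f(p)\,dp_1\wedge dp_2$ is closed and compactly
supported, so $\int f(p)\,dp_1\wedge dp_2\wedge d\alpha_0=0$. In other words
$f(p)\{p_1,p_2\}$ has integral zero. As it does not vanish identically, it is
negative on some open set. There $p$ is a submersion, so the image of this set
is open. Finally, if $p=E$ and $\{\re p,\im p\}<0$ at some point, then $P-E$
has a normalized $O(h^\infty)$ quasi-mode concentrated at that point
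\cite{DSZ}.
\end{proof}

\subsection{The first non-integer term}

For bounded $(\sigma,n)$, formula \eqref{eq:C} shows that
$\gamma^\pm_{j,\ell}$ is $h^{j\tau}$ times a polynomial in $\log h$. So for
$|E|\le Kh$ the correction in \eqref{eq:BS} is a finite sum
\[
A=\sum_{i,j,\ell\ge0,\ i+j\geq1}A_{ij\ell}(\sigma,n)\,h^{i+j\tau}(\log h)^\ell ,
\]
with coefficients that are holomorphic in $\sigma$ near the real axis. When
$\re\tau<1$, the leading power is not an integer.

\begin{prop}\label{prop:first}
In the integrable case, suppose that $\re\tau<1$, and put
\[
b_\pm=\frac1{2\pi a_1}\int_Z\bigl(r-r(m)\bigr)\,w^{\pm1}\,dt\,d\theta,
\qquad \beta=e^{-\tau\partial_1S(0)-i\partial_2S(0)} .
\]
Then, for $N\ge1$, the polynomial constructed in proposition \ref{prop:quasi}
is
\[
A=-i\beta\,b_+b_-\,\bigl(\gamma^-_{1,0}-\gamma^+_{1,0}\bigr)
+\text{terms of weight at least }\min(1,2\re\tau).
\]
\end{prop}

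\begin{proof}
The integrals converge because $r-r(m)=O(e^{-|t|})$. Solving
$L_0\varphi=r(m)-r$ mode by mode, we find
\[
e^\varphi=1+ib_-w+o(w)\ \text{ on the left},\qquad
e^\varphi=e^{iI}\bigl(1-ib_+w^{-1}+o(w^{-1})\bigr)\ \text{ on the right}.
\]
Substitute $\omega=e^{i(I+A)}$ in the formal amplitude of the solution $u$ of
proposition \ref{prop:quasi}. Its part of weight $0$ is $e^\varphi$. The
function $g_0$ reaches its limits at the rate $O(|t|^\ell e^{-|t|})$. So, in
weight $0$, the coefficients of $\Xi_1$ and $\Xi_{-1}$ in $u$ are $ib_-$ and
$-ie^{iI}b_+$.

Let $v^1$ and $A^1$ be the parts of weight $\re\tau$ of the amplitude and of
$A$. As $\PP-L$ has weight at least $1$, we have $Lv^1=0$. The only terms of
$v^1$ that do not decay come from the leading terms of $\Xi_{\pm1}$ and from
the factor $\omega$ in $g_0$. Indeed, a further letter $x$ or $hD$ either adds
$1$ to the weight or brings a factor $e^{-|t|}$. By \eqref{eq:table},
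\[
v^1=c_-w^{-1}+o(1)\ \text{ on the left},\qquad
v^1=e^{iI}(c_+w+iA^1)+o(1)\ \text{ on the right},
\]
where $c_-=-ib_+\beta\gamma^+_{1,0}$ and $c_+=ib_-\beta\gamma^-_{1,0}$. By
corollary \ref{cor:CR}, $v^1=e^\varphi(c_-w^{-1}+c_0+c_+w)$ for some $c_0$.
The constant terms at the two ends give $c_0+ib_-c_-=0$ and
$c_0-ib_+c_+=iA^1$. Hence
$iA^1=\beta b_+b_-(\gamma^-_{1,0}-\gamma^+_{1,0})$.
\end{proof}

The last factor is not identically zero. At $\sigma=n=0$, formula \eqref{eq:C}
gives
\begin{equation}\label{eq:zero}
\gamma^-_{1,0}-\gamma^+_{1,0}
=-2i\,(2h)^\tau\,\frac{\Gamma(1+\tau/2)}{\Gamma(1-\tau/2)} .
\end{equation}

\subsection{The tilted Champagne bottle}

On $\R^2$ consider
\[
P_1=-\frac{h^2}2\Delta-|x|^2+|x|^4+\lambda hx_1,\qquad
P_2=x_1hD_{x_2}-x_2hD_{x_1},\qquad\lambda\in\R .
\]
For $\lambda=0$ this is the example of \cite{V1}. For $\lambda\ne0$ the two
operators do not commute, but $P=P_1+iP_2$ falls under the integrable case,
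with $\mathsf m=1+|\xi|^2+|x|^4$ and $r=\lambda x_1$.

Linear focus-focus coordinates are $x'=2^{-3/4}(\xi+\sqrt2x)$ and
$\xi'=2^{-3/4}(\xi-\sqrt2x)$. They give $a_1=\sqrt2$, $a_2=i$, and
$\tau=1/\sqrt2$. On $\Lambda$ the motion is radial:
\[
x=\frac{e^{i\theta}}{\cosh(t-t_0)},\qquad\xi=\sqrt2\,\partial_tx .
\]
The condition $x'\sim e^{t+i\theta}$ at the left end gives $e^{t_0}=2^{7/4}$.
At the right end we then have $\xi'\sim-2^{7/2}e^{-t+i\theta}$. So
$dS(0)=(\frac72\log2,\pi)$ and $\beta=-2^{-7\tau/2}$. From \eqref{eq:I} and
$\int_\R e^{\tau t}dt/\cosh t=\pi/\cos(\pi\tau/2)$ we get
\[
I=0,\qquad b_+b_-=\frac{\lambda^2\pi^2}{8\cos^2(\pi\tau/2)} .
\]

By \eqref{eq:BS} and \eqref{eq:dPhi}, a small change $A^1$ of the correction
moves an eigenvalue by $-ha_1A^1(1+o(1))/T$. Choose $k=k(h)$ with
$\sigma_{0,k}\to0$, for instance the label of the eigenvalue closest to $0$.
Proposition \ref{prop:first} and \eqref{eq:zero} give, for fixed
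$\lambda\neq0$,
\[
E_{0,k}(\lambda)-E_{0,k}(0)\sim
-\lambda^2\,\frac{\pi^2\,2^{-(3+5\tau)/2}}{\cos^2(\pi\tau/2)}\,
\frac{\Gamma(1+\tau/2)}{\Gamma(1-\tau/2)}\;
\frac{h^{1+\tau}}{|\log h|},\qquad\tau=\frac1{\sqrt2}.
\]
The quantities $F$, $\Phi$, $I$ and $r(m)$ do not depend on $\lambda$. A
correction containing only positive integer powers of $h$, and powers of
$\log h$, would therefore make this difference $O(h^2|\log h|^C)$. So the
non-integer powers in theorem \ref{theo:main} cannot be removed once the
commutation hypothesis is dropped.

\end{document}
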